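\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Universal single-shot density statistics of interacting Bose gases in a one-dimensional optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exponential density probability distribution has been reported for Bose gases released from a one-dimensional optical lattice, and explained by postulating completely random phases. We derive the distribution from the many-body Gibbs state, at any nonzero temperature and for arbitrary tunnelling strength, interactions, trap and disorder. When the chain is long compared with an explicit thermal length, the histogram of atom counts in a window of a single image approaches a convolution of geometric laws. It has the exponential form precisely when one mode dominates each pixel. We bound the error in every moment, and show that the dependence of the bound on the window and chain lengths is optimal for the second moment.
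\end{abstract}

\maketitle

The fluctuations in an image of an expanded atomic cloud can obey simple laws even when the many-body state is beyond calculation. Xiong \emph{et al.} \cite{Xiong} released a chain of quasi-2D Bose gases from a deep optical lattice and found that the column densities in one image follow the law $P_0(n_0)=e^{-n_0}$, with $n_0$ the density in units of its mean. They proposed this as a universal property of the quantum critical region above the Berezinskii-Kosterlitz-Thouless (BKT) transition. Their explanation assumes completely random phases between and within the layers, and then invokes the central limit theorem.

Related laws are known in several settings. Exponential intensities and their multimode versions are classical for Gaussian fields \cite{Goodman,Macchi}, and the histogram of the Fourier coefficients of independent variables is self-averaging \cite{FL}. Independent quantum sources obey the Cushen-Hudson theorem \cite{CH}, which now has optimal rates \cite{Becker,Beigi} and a version with internal states \cite{Robbio}. For interacting gases, exponential and Gamma laws have been obtained within Luttinger-liquid theory \cite{Lovas}, and thermal counting statistics has been measured in Mott insulators \cite{Herce}. Rigorous limit laws are available for weakly interacting Bose gases \cite{DNR}, and for spin systems in which all connected correlations decay \cite{GV,Matsui,Cramer}. These results do not determine the histogram of one image of a strongly interacting, tunnel-coupled gas.

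Here we prove a law for this histogram directly from the microscopic Hamiltonian. We assume neither random phases, weak coupling, translation invariance nor decay of correlations. The law holds at every position in the image, including the interference peaks. Two features of a real lattice gas have to be dealt with.

\textbf{(1) Coupled layers:} Tunnelling locks the phases of nearby layers, and interactions can correlate the densities over the whole cloud. The parameters of the distribution may therefore vary from shot to shot.

\textbf{(2) Column integration:} A pixel adds the intensities of all modes along the line of sight. The derivation in Ref.~\cite{Xiong} replaces this sum by the squared modulus of one amplitude. This replacement changes the distribution unless one mode dominates.

We consider $M$ layers, labelled $x=1,\dots,M$, with atom numbers $N_x$ and Hamiltonian
\begin{equation}
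H=H_0+\sum_{x=1}^{M-1}(T_x+T_x^\dagger).
\label{H}
\end{equation}
The one-body operator $T_x$ moves an atom from layer $x$ to layer $x+1$, and its hopping matrix has norm at most $J$. The operator $H_0$ commutes with every $N_x$, and $e^{-\beta H_0}$ has finite trace at each total atom number. Otherwise $H_0$ is arbitrary. It may contain the in-plane motion, a trap, disorder, any interactions within a layer, and density interactions of any range between layers. The state is any mixture of canonical Gibbs states of $H$ at inverse temperature $\beta<\infty$. This includes the grand canonical state.

Let $\nu\ge1$ be a number such that $\langle e^{N_x/\nu}\rangle\le e$ for all $x$. When number fluctuations are small, $\nu$ is about the largest atom number per layer. For the grand canonical repulsive Bose-Hubbard model, the Appendix gives an explicit $\nu$ independent of $M$. We define
\begin{equation}
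\xi_0=2\beta J\nu,\qquad \xi=\max(1,\xi_0),\qquad \eta=\min(1,\xi_0)^{1/4}.
\end{equation}
Thus $\xi$ is a thermal coherence length in lattice units.

The image is described as follows. After free expansion, a position along the lattice axis selects a wave number, and the image is resolved into orthogonal modes, or speckle grains,
\begin{equation}
b_{j\alpha}=\frac1{\sqrt M}\sum_{x=1}^Me^{-2\pi ijx/M}c_{x\alpha},\qquad \alpha=1,\dots,D_\perp .
\label{b}
\end{equation}
The index $\alpha$ runs over the transverse modes in the imaged column. The $c_{x\alpha}$ are any canonical modes such that $c_{x\alpha}$ is a linear combination of modes of layer $x$ and of empty modes. This freedom accounts for transverse expansion, the Fresnel phase of a finite flight time, and detection losses. The Wannier envelope is taken to be constant over the part of the image analysed.

A pixel collects $g$ consecutive values of $j$, and so contains $D=gD_\perp$ modes. A window consists of $W$ consecutive pixels, with $gW\le M$, and may be placed anywhere. From the counts $n_k$ of one shot we form the histogram and its factorial moments,
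\begin{equation}
\widehat P(n)=\frac{\#\{k:n_k=n\}}{W},\qquad F_p=\frac1W\sum_kn_k^{(p)},\qquad \bar n=F_1,
\end{equation}
where $n^{(p)}=n(n-1)\cdots(n-p+1)$. Counts will be measured on the scale
\begin{equation}
\Lambda=g\nu\xi ,
\end{equation}
which bounds the mean count of any pixel up to a numerical factor.

Each atom in the window carries a pixel label and an internal label with $D$ values. The symmetry of the state under permutations of the pixel labels is described by a Young diagram $Y$, with rows $Y_1\ge\dots\ge Y_D\ge0$ \cite{Stanisic}. The observable $Y$ commutes with all the counts, so they have a joint probability distribution. We put
\begin{equation}
\lambda_a=Y_a/W,\qquad \sum_{a=1}^D\lambda_a=\bar n .
\end{equation}
The $\lambda_a$ are the Keyl-Werner estimates \cite{KW} of the mode occupations of a pixel in the given shot. Let $P_\lambda$ be the law of a sum of independent geometric variables with these means,
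\begin{equation}
\sum_{n\ge0}P_\lambda(n)z^n=\prod_{a=1}^D\frac1{1+\lambda_a(1-z)} .
\label{law}
\end{equation}
Its $p$th factorial moment is $p!\,h_p(\lambda)$, where $h_p(\lambda)=\sum_{a_1\le\dots\le a_p}\lambda_{a_1}\cdots\lambda_{a_p}$.

\textbf{Theorem.} \emph{For each $p\ge1$ there is a constant $C_p$, depending only on $p$, such that every system and window described above satisfy}
\begin{equation}
\Big\langle\big[F_p-p!\,h_p(\lambda)\big]^2\Big\rangle\le C_p\Lambda^{2p}\,\varepsilon,\qquad
\varepsilon=\frac1W+\frac{D^2}{W^2}+\eta\left(\frac{gW\xi}{M}\right)^4 .
\label{main}
\end{equation}

The square in Eq.~(\ref{main}) is taken before the average over shots, so the bound controls individual images. To compare whole distributions we use the Wasserstein distance $d$, which is the area between two cumulative distribution functions.

\textbf{Corollary.} \emph{Along any sequence of systems and windows with $\varepsilon\to0$, one has $d(\widehat P,P_\lambda)/\Lambda\to0$ in probability. If $\Lambda$ stays bounded, then also $\sum_n|\widehat P(n)-P_\lambda(n)|\to0$ in probability. The first statement holds with $P_\lambda$ replaced by}
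\begin{equation}
P^{e}(n)=\frac1{1+\bar n}\left(\frac{\bar n}{1+\bar n}\right)^n
\label{geo}
\end{equation}
\emph{if and only if $(\bar n-\lambda_1)/\Lambda\to0$ in probability.}

The proofs are given in the Appendix. The first term of $\varepsilon$ is a sampling error, and the last comes from the variation of the mean density across the window. For $p=2$, ideal gases attain each of these two terms up to a constant (the last with $\eta=1$). The middle term is no larger than the first when $D^2\le W$. At fixed $D$, the choice $W\sim(M/g\xi)^{4/5}$ gives a root-mean-square error of at most order $\Lambda^p(g\xi/M)^{2/5}$. In a deep lattice, where $\xi_0\to0$, the window may fill the whole Brillouin zone.

The proof also covers any state that commutes with all $N_x$, in equilibrium or not, with $\xi=1$ and $\eta=0$. Models with completely random relative phases are therefore a special case. The consequences depend on the number of occupied modes per pixel.

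\textbf{(1) One mode:} For $D=1$ we have $\lambda_1=\bar n$ exactly. The histogram then approaches Eq.~(\ref{geo}), whose only parameter is the measured mean of the same window. For $\bar n\gg1$ this is the law $e^{-n_0}$ with $n_0=n/\bar n$. It holds in a sufficiently long chain even if neighbouring layers are almost perfectly phase locked, and it needs no in-plane phase fluctuations. The local exponential law thus holds in the quantum critical region, but it does not identify that region or the BKT transition.

\textbf{(2) Several modes:} Up to the error in Eq.~(\ref{main}), each shot satisfies
\begin{equation}
F_2=\bar n^2+\sum_a\lambda_a^2,\qquad \left(1+\frac1D\right)\bar n^2\le F_2\le2\bar n^2 .
\end{equation}
Populating more modes along the line of sight makes the local histogram narrower than an exponential. For example, uncoupled ideal thermal layers with equally populated transverse modes have completely random phases, yet give $F_2/\bar n^2\to1+1/D$. A histogram taken over a whole cloud averages the laws (\ref{law}) over windows of different brightness, and so also reflects the envelope of the cloud.

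The result has some limitations. The errors are absolute on the scale $\Lambda$, so dim regions need longer windows and chains. We give rates for the moments but not for the distance $d$. The constants are not optimized, and we make no numerical comparison with the data of Ref.~\cite{Xiong}. Coupled layers at zero temperature are not covered; there Luttinger-liquid theory predicts a different law for the central peak \cite{Lovas}. At every nonzero temperature, Eq.~(\ref{law}) is the universal local form of the density probability distribution of a long chain with bounded $\nu$.

\begin{center}
\textbf{Appendix}
\end{center}

Below, $C$ denotes constants that depend only on the order $m$ or $p$ under consideration, and colons denote normal ordering.

\medskip
\noindent\textbf{Thermal phase correlations.} We first adapt the imaginary gauge transformation of McBryan and Spencer \cite{MS}, in the quantum form due to Koma and Tasaki \cite{KT}, to many-point functions of unbounded Bose fields.

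For $i=1,\dots,m$, let $B_i$ be a one-body operator that moves an atom from layer $y_i$ to layer $x_i$, with a matrix of norm at most one. Put
\[
A={:}B_1\cdots B_m{:},\qquad L=\min_{\sigma\in S_m}\sum_i|x_i-y_{\sigma(i)}| .
\]
We claim that
\begin{equation}
|\langle A\rangle|\le C\nu^m\quad(L=0),\qquad
|\langle A\rangle|\le C\nu^m\eta\,e^{-\frac14\sqrt{L/\xi}}\quad(L\ge1).
\label{decay}
\end{equation}

Let $Q_x=\#\{i:x_i\le x\}-\#\{i:y_i\le x\}$. In any matching of the $x_i$ with the $y_i$, at least $|Q_x|$ pairs straddle the bond $(x,x+1)$. Matching the points in increasing order attains this number on every bond. Hence $L=\sum_x|Q_x|$.

Suppose $L\ge1$. Choose a set $\mathcal B$ of $b\ge1$ bonds with $Q_x\ne0$, and a number $\delta>0$ with
\begin{equation}
b\,\xi_0(\cosh\delta-1)\le1 .
\label{budget}
\end{equation}
Set $\theta_{x+1}-\theta_x=\delta\,\mathrm{sgn}\,Q_x$ on $\mathcal B$ and $\theta_{x+1}=\theta_x$ elsewhere, and let $\Gamma=\exp(\sum_x\theta_xN_x)$. Summation by parts gives
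\[
\Gamma A\Gamma^{-1}=e^{-\tau}A,\qquad \tau=\delta\sum_{x\in\mathcal B}|Q_x| .
\]

We work at fixed total atom number, where $\Gamma^{\pm1}$ and $T_x$ are bounded. Since $\Gamma$ commutes with $H_0$, we have $\Gamma H\Gamma^{-1}=H+V+iV'$, where $V'$ is bounded and Hermitian and
\[
V=(\cosh\delta-1)\sum_{x\in\mathcal B}(T_x+T_x^\dagger).
\]
The inequality $\pm(T_x+T_x^\dagger)\le J(N_x+N_{x+1})$ and Eq.~(\ref{budget}) imply
\[
-\beta V\le X,\qquad X=\frac1{2b\nu}\sum_{x\in\mathcal B}(N_x+N_{x+1}).
\]
By convexity, $\langle e^X\rangle\le e$. Moreover,
\begin{equation}
\big\|e^{-\beta\Gamma H\Gamma^{-1}}\big\|_1\le\mathrm{Tr}\,e^{-\beta(H+V)}
\le\mathrm{Tr}\,e^{-\beta H+X}\le\mathrm{Tr}\big(e^{-\beta H}e^X\big).
\label{trace}
\end{equation}
The first step follows from the Trotter formula and H\"older's inequality, because the factors generated by $iV'$ are unitary. The second follows from the min-max principle, and the third is the Golden-Thompson inequality.

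Let $S$ be the number of atoms in the at most $2m$ layers on which $A$ acts. The operator $A$ commutes with $S$. In first quantization it is a sum of contractions, one for each ordered $m$-tuple of these atoms, so its norm at given $S$ is at most $S^m$. The truncation $A_s=A\,\mathbf 1(S\le s)$ has norm at most $s^m$ and satisfies
\[
\mathrm{Tr}(A_se^{-\beta H})=e^{-\tau}\,\mathrm{Tr}\big(A_se^{-\beta\Gamma H\Gamma^{-1}}\big).
\]
Using Eq.~(\ref{trace}) and averaging over the total atom number, we get $|\langle A_s\rangle|\le s^me^{1-\tau}$. Convexity also gives $\langle e^{S/(2m\nu)}\rangle\le e$, and therefore
\[
|\langle A-A_s\rangle|\le\langle S^m\mathbf 1(S>s)\rangle\le C\nu^me^{-s/(4m\nu)} .
\]
With $s=0$, this last bound proves the case $L=0$. With $s=4m\nu\tau$, the two bounds give
\begin{equation}
|\langle A\rangle|\le C\nu^me^{-\tau/2}.
\label{tau}
\end{equation}

Now let $\mathcal B$ contain all bonds with $Q_x\neq0$, and take $\delta=(\xi L)^{-1/2}\le1$. Then $b\le L$ and $\cosh\delta-1\le\delta^2$, so Eq.~(\ref{budget}) holds, and $\tau=\sqrt{L/\xi}$. This proves Eq.~(\ref{decay}) for $\xi_0\ge1$. If $0<\xi_0<1$, we may also take one bond and $\cosh\delta=1+1/\xi_0$, which gives $e^{-\tau}\le\xi_0$. The geometric mean of the two resulting bounds (\ref{tau}) is Eq.~(\ref{decay}). Finally, if the state commutes with all $N_x$, as it does for $J=0$, then $\langle A\rangle=0$ for $L\ge1$.

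The rest of the proof uses the state only through Eq.~(\ref{decay}).

\medskip
\noindent\textbf{Pairing of the field operators.} Equation (\ref{decay}) binds creation and annihilation operators into pairs, but distant pairs may remain correlated. We therefore compare two observables in which these unknown correlations cancel.

The position of the window can be absorbed in the phases of the $c_{x\alpha}$, so we take $k=0,\dots,W-1$. Put $\kappa=2\pi g/M$ and
\[
E_{kl}=\sum_{j=0}^{g-1}\sum_\alpha b^\dagger_{gk+j,\alpha}b_{gl+j,\alpha}
=\frac gM\sum_{x,y}e^{i\kappa(kx-ly)}B_{xy},\qquad
B_{xy}=\frac1g\sum_{j=0}^{g-1}e^{2\pi ij(x-y)/M}\sum_\alpha c^\dagger_{x\alpha}c_{y\alpha}.
\]
Thus $n_k=E_{kk}$. Empty modes drop out of normally ordered expectations, and what remains of $B_{xy}$ has a matrix of norm at most one. Hence Eq.~(\ref{decay}) applies to
\[
\mathcal C(\mathbf x,\mathbf y)=\langle{:}B_{x_1y_1}\cdots B_{x_my_m}{:}\rangle .
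\]

Define $\omega(\mathbf x,\mathbf y)$ to be zero unless the identity permutation attains the minimum defining $L$. In that case let it be the inverse of the number of minimizers. Then $\sum_\sigma\omega(\mathbf x,\mathbf y\circ\sigma)=1$. Inserting this identity and renaming $\mathbf y\circ\sigma$ as $\mathbf y$ yields the exact formula
\begin{equation}
\langle{:}E_{k_1l_1}\cdots E_{k_ml_m}{:}\rangle
=\sum_{\sigma\in S_m}\frac1{M^m}\sum_{\mathbf x,\mathbf y}K_\sigma(\mathbf x,\mathbf y)
\exp\Big[i\kappa\sum_i(k_ix_i-l_{\sigma(i)}y_i)\Big].
\label{pair}
\end{equation}
The kernel $K_\sigma=g^m\omega(\mathbf x,\mathbf y)\,\mathcal C(\mathbf x,\mathbf y\circ\sigma^{-1})$ does not depend on the pixel indices.

Write $r_i=x_i-y_i$ and $|r|=\sum_i|r_i|$. On the support of $\omega$ we have $L=|r|$. Hence
\begin{equation}
|K_\sigma|\le C(g\nu)^me^{-\frac14\sqrt{|r|/\xi}},\qquad
\sum_{r\in\mathbb Z^m}|r|^je^{-\frac14\sqrt{|r|/\xi}}\le C\xi^{m+j}\quad(j=0,4),
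\label{K}
\end{equation}
and the first bound has an extra factor $\eta$ when $r\ne0$. The second follows by comparison with an integral, since $\xi\ge1$. In particular, since $\Lambda\ge1$,
\begin{equation}
|\langle{:}E_{k_1l_1}\cdots E_{k_ml_m}{:}\rangle|\le C\Lambda^m,\qquad
\langle\bar n^m\rangle\le C\Lambda^m .
\label{apriori}
\end{equation}

The two observables to be compared are
\[
F_p=\frac1W\sum_k{:}E_{kk}^p{:},\qquad
G_p=\sum_{\pi\in S_p}\frac1{W^p}\sum_{k_1,\dots,k_p}{:}E_{k_1k_{\pi(1)}}\cdots E_{k_pk_{\pi(p)}}{:}\,.
\]
Their indices are dummy variables, averaged independently over the window. There is one variable in $F_p$, and there are $p$ in each term of $G_p$. We expand $\langle(F_p-G_p)^2\rangle$ and find three kinds of contribution.

(i) \emph{Contractions.} By Wick's theorem, a product of two normally ordered factors is their normally ordered product plus contracted terms. Each contraction replaces an $E_{kl}$ of the first factor and an $E_{k'l'}$ of the second by $\delta_{lk'}E_{kl'}$. The average of $\delta_{lk'}$ is $1/W$. By Eq.~(\ref{apriori}), the contracted terms contribute at most $C\Lambda^{2p}/W$. To the remaining terms we apply Eq.~(\ref{pair}) with $m=2p$.

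(ii) \emph{Unmatched pairings.} Suppose that, for some $i$, the indices $k_i$ and $l_{\sigma(i)}$ are different dummy variables $v$ and $v'$. The average over a variable $v$ produces a factor $\varphi(u_v)$, where
\[
\varphi(u)=\frac1W\sum_{k=0}^{W-1}e^{i\kappa ku},\qquad
u_v=\sum_{j:\,k_j\text{ is }v}x_j-\sum_{j:\,l_{\sigma(j)}\text{ is }v}y_j .
\]
The function $\varphi$ has period $M$ and modulus at most one. Since $gW\le M$, it satisfies $\sum_{u=1}^M|\varphi(u)|^2=M/W$.

Fix $r$ and all $x_j$ with $j\ne i$. Then $x_i$ enters $u_v$ with coefficient $+1$ and $u_{v'}$ with coefficient $-1$. The Cauchy-Schwarz inequality gives
\[
\sum_{x_i}|\varphi(u_v)\varphi(u_{v'})|\le M/W .
\]
We bound all other factors $\varphi$ by one and use Eq.~(\ref{K}). Each such term is at most $C\Lambda^{2p}/W$, and the number of terms depends only on $p$.

(iii) \emph{Matched pairings.} In the remaining terms, $k_i$ and $l_{\sigma(i)}$ are the same variable for every $i$. This forces $\sigma=(\sigma_1,\sigma_2)\in S_p\times S_p$. If the first factor is $F_p$, every $\sigma_1$ is allowed, and the average gives $\varphi(r_1+\dots+r_p)$. If it is $G_p$, every $\sigma_1$ occurs exactly once, in the term $\pi=\sigma_1^{-1}$, and the average gives $\varphi(r_1)\cdots\varphi(r_p)$. The same holds for the second factor. The matched terms therefore add up to
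\begin{equation}
\sum_{\sigma\in S_p\times S_p}\frac1{M^{2p}}\sum_{\mathbf x,\mathbf y}
K_\sigma(\mathbf x,\mathbf y)\,\Delta(r_1,\dots,r_p)\,\Delta(r_{p+1},\dots,r_{2p}),
\label{matched}
\end{equation}
where $\Delta(r_1,\dots,r_p)=\varphi(\sum_ir_i)-\prod_i\varphi(r_i)$.

We can write $\varphi(u)=e^{i\kappa(W-1)u/2}\chi(u)$, where $\chi$ is an average of cosines. Thus $|\chi|\le1$ and $0\le1-\chi(u)\le(\kappa Wu)^2/8$. The phase factor is common to both terms of $\Delta$, so
\[
|\Delta|\le1-\chi\Big(\sum_ir_i\Big)+\sum_i[1-\chi(r_i)]\le(\kappa W|r|)^2/4 .
\]
This vanishes at $r=0$. By Eq.~(\ref{K}), the modulus of (\ref{matched}) is at most $C\Lambda^{2p}\eta(\kappa W\xi)^4$. Collecting the three contributions, we obtain
\begin{equation}
\langle(F_p-G_p)^2\rangle\le C\Lambda^{2p}\left[\frac1W+\eta\Big(\frac{gW\xi}M\Big)^4\right].
\label{FG}
\end{equation}

\medskip
\noindent\textbf{Universal single-shot distribution.} It remains to evaluate $G_p$. With $N=W\bar n$ atoms in the window, the state space is the symmetric subspace of $(\mathbb C^W\otimes\mathbb C^D)^{\otimes N}$. Let $S_N$ act on the pixel labels alone. Its isotypic projections preserve this subspace and commute with all $E_{kl}$. They define the observable $Y$. On symmetric states, a permutation of the pixel labels acts as the inverse permutation of the internal labels. By Schur-Weyl duality, $Y$ has $\ell\le D$ nonzero rows.

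In first quantization, $W^pG_p/p!$ is the sum, over ordered $p$-tuples of distinct atoms, of the projection that symmetrizes their pixel labels. This is a central element of the group algebra, so it is a number on each component $Y$. Taking its trace in the irreducible representation $Y$ shows that this number is $N^{(p)}\dim(Y/(p))/\dim Y$. Here $\dim$ counts standard tableaux, and $\dim(Y/(p))$ is the number of independent $S_p$-invariant vectors, which is zero if $Y_1<p$. Okounkov and Olshanski proved (Eqs.~(0.8) and (0.14) of Ref.~\cite{OO}, with the vanishing theorem there for $Y_1<p$) that
\[
N^{(p)}\frac{\dim(Y/(p))}{\dim Y}=h_p^*(Y),\qquad
h_p^*(Y)=\sum_{a_1\le\dots\le a_p}\ \prod_{j=1}^p(Y_{a_j}-p+j).
\]
Hence $G_p=p!\,h_p^*(Y)/W^p$.

Terms with $a_p>\ell$ vanish, and each factor differs from $Y_{a_j}$ by less than $p$. Since $\ell\le\min(D,N)$,
\[
|h_p^*(Y)-h_p(Y)|\le(N+p\ell)^p-N^p\le CDN^{p-1}.
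\]
It follows that $|G_p-p!\,h_p(\lambda)|\le C(D/W)\bar n^{p-1}$. Together with Eqs.~(\ref{apriori}) and (\ref{FG}), this proves the Theorem.

For the Corollary we use the following deterministic statement. Given $B,\gamma>0$, there are $p_0$ and $\gamma'>0$ such that, for any $\Lambda\ge1$, the conditions
\[
\bar n\le B\Lambda,\qquad |F_p-p!\,h_p(\lambda)|\le\gamma'\Lambda^p\quad(p\le p_0)
\]
imply $d(\widehat P,P_\lambda)\le\gamma\Lambda$.

Suppose this were false, and take counterexamples with $p_0\to\infty$ and $\gamma'\to0$. Since $\Lambda\ge1$, the difference between the two laws in each ordinary moment of $n/\Lambda$ tends to zero. For $s=\min(1,1/(4B))$, Eq.~(\ref{law}) gives
\begin{equation}
\sum_nP_\lambda(n)e^{sn/\Lambda}\le\big[1-\bar n(e^{s/\Lambda}-1)\big]^{-1}\le2 .
\label{mgf}
\end{equation}
Along a subsequence, the rescaled laws $P_\lambda$ therefore converge, with all moments, to a law that is determined by its moments. By the method of moments, the rescaled histograms have the same limit. Weak convergence together with convergence of the means implies convergence in $d$, which is a contradiction.

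By Eq.~(\ref{apriori}), the event $\bar n>B\Lambda$ has probability at most $C/B$. The other conditions hold with probability tending to one, by Eq.~(\ref{main}) and Chebyshev's inequality. Letting $B\to\infty$ proves the first claim of the Corollary. The second follows because $\sum_n|P(n)-P'(n)|\le2d(P,P')$ for laws on the integers.

For the third claim, both $P_\lambda$ and $P^e$ stochastically dominate the geometric law of mean $\lambda_1$. Hence $d(P_\lambda,P^e)\le2(\bar n-\lambda_1)$, which gives sufficiency. Conversely, suppose that $d(P_\lambda,P^e)/\Lambda\to0$ in probability. On the event $\bar n\le B\Lambda$, both laws obey Eq.~(\ref{mgf}), so their second moments differ by $o(\Lambda^2)$ in probability. This difference is
\[
\bar n^2-\sum_a\lambda_a^2\ge\bar n(\bar n-\lambda_1)\ge(\bar n-\lambda_1)^2,
\]
which gives necessity.

\medskip
\noindent\textbf{Optimality of the error.} Take a grand canonical ideal gas with one mode per layer, lossless detection and $g=D=1$. Let the bulk filling be $\rho\ge1$, so that one may take $\nu=3\rho$. For $p=2$ the quantity in Eq.~(\ref{main}) is $F_2-2\bar n^2$.

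If $J=0$, the counts are independent geometric variables, and
\[
F_2-2\bar n^2=\frac1W\sum_ku(n_k)-2(\bar n-\rho)^2,\qquad u(n)=n(n-1)-4\rho n+2\rho^2 .
\]
From $\langle n^{(j)}\rangle=j!\rho^j$ we get $\langle u\rangle=0$ and $\langle u^2\rangle=4\rho^2(1+\rho)^2$. Also $\langle(\bar n-\rho)^4\rangle=O(W^{-2})$. The left side of Eq.~(\ref{main}) is thus asymptotic to $4\rho^2(1+\rho)^2/W$, which is of order $\Lambda^4/W$.

Now take uniform hopping $-J$ and chemical potential $-2J-\zeta$, with $J,\zeta>0$. Let $M\to\infty$ at fixed $W/M$. The ends of the chain become negligible, and the mean occupation at wave number $q$ tends to
\[
f(q)=\big[e^{\beta(\zeta+2J-2J\cos q)}-1\big]^{-1}.
\]
Wick's theorem gives $\langle n_k^{(2)}\rangle=2\langle n_k\rangle^2$ and $\mathrm{Var}\,\bar n=O(1/W)$. Hence $\langle F_2-2\bar n^2\rangle$ tends to twice the variance of $f$ over the window. For small $W/M$ this is $(2\pi^2/3)f'(q)^2(W/M)^2$ to leading order.

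As $\zeta\to0$ at fixed $\beta J$, we have $\rho\simeq1/(2\beta\sqrt{J\zeta})$. Then $\xi$ is of order $\sqrt{J/\zeta}$, and $\Lambda$ is of order $1/(\beta\zeta)$. At $q=\sqrt{\zeta/J}$, the slope $|f'|$ is of order $\Lambda\xi$. A mean square is at least the square of the mean, so the left side of Eq.~(\ref{main}) is at least a constant times $\Lambda^4(W\xi/M)^4$.

\medskip
\noindent\textbf{Filling in the Bose-Hubbard model.} Let each layer have at most $\Omega$ sites, and consider the grand canonical state of
\[
H=-\sum_{i\ne j}t_{ij}a_i^\dagger a_j+\sum_i\Big[\frac U2\hat n_i(\hat n_i-1)-\mu_i\hat n_i\Big].
\]
Here $U>0$, $\sum_j|t_{ij}|\le t$, and $\mu_i\le\mu$ for some $\mu\ge0$. The trap and disorder are included in the $\mu_i$. We show that, for every $M$, one may take
\begin{equation}
\nu=3R\,\Omega,\qquad R=1+\frac{\mu+2t+2/\beta}U .
\label{nu}
\end{equation}

We use the energy-entropy inequality \cite{BR},
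\[
-\beta\langle A^\dagger[H,A]\rangle\le\langle A^\dagger A\rangle\ln\frac{\langle AA^\dagger\rangle}{\langle A^\dagger A\rangle},
\]
which is Jensen's inequality in the eigenbasis of $H$. All number moments are finite because $U>0$ and the lattice is finite. With $A=a_i^p$, and a nonnegative term dropped on the left, it gives
\begin{equation}
U\langle\hat n_i^{(p+1)}\rangle\le\mu\langle\hat n_i^{(p)}\rangle
+\sum_j|t_{ij}|\,|\langle a_i^{\dagger p}a_i^{p-1}a_j\rangle|
+\frac{\langle\hat n_i^{(p)}\rangle}{\beta p}\ln\frac{\langle(\hat n_i+p)^{(p)}\rangle}{\langle\hat n_i^{(p)}\rangle}.
\label{ee}
\end{equation}

Let $z_p=\max_i\langle\hat n_i^{(p)}\rangle$. We prove $z_p\le p!R^p$ by induction. For $p=1$, Eq.~(\ref{ee}) at the most populated site gives $U(z_1^2-z_1)\le(\mu+t)z_1+1/\beta$. Hence $z_1\le R$.

Assume the bound up to order $p$. We have
\[
\hat n_i^{(p-1)}\hat n_j\le\hat n_i^{(p-1)}\hat n_i+\hat n_j^{(p-1)}\hat n_j,\qquad
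\hat n^{(p-1)}\hat n=\hat n^{(p)}+(p-1)\hat n^{(p-1)} .
\]
The Cauchy-Schwarz inequality then gives $|\langle a_i^{\dagger p}a_i^{p-1}a_j\rangle|\le2\,p!R^p$. Vandermonde's identity gives $\langle(\hat n_i+p)^{(p)}\rangle\le p!(1+R)^p$. For $0<u\le u_0\le v_0$ one has $u\ln(v_0/u)\le u_0[1+\ln(v_0/u_0)]$. The last term of Eq.~(\ref{ee}) is therefore at most $p!R^p(1+p/R)/(\beta p)\le2\,p!R^p/\beta$. Thus
\[
Uz_{p+1}\le(\mu+2t+2/\beta)\,p!R^p\le U\,p!R^{p+1},
\]
which closes the induction.

Summing the factorial moments gives $\langle[1+1/(2R)]^{\hat n_i}\rangle\le2$. Since $\ln[1+1/(2R)]\ge1/(3R)$, we have $\langle e^{\hat n_i/(3R)}\rangle\le2$. Convexity over the sites of a layer now yields Eq.~(\ref{nu}).

\end{document}
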